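\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title{A Short Proof of Logarithmic Regret in the\\
Dynamic and Stochastic Knapsack Problem with Equal Rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a knapsack that is filled online over $n$ periods with items of equal
reward and independent random weight. Arlotto and Xie showed that, for a broad class
of weight distributions, a reoptimized threshold policy trails the prophet by
$O(\log n)$ in expectation. We give a short proof of their theorem, with the same
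policy and the same hypotheses. Their monotonicity condition makes the fluid reward
per unit of capacity a convex function. One application of Jensen's inequality to a
size-biased distribution then bounds the loss in each period. The constants are explicit.

\medskip\noindent
\emph{MSC subject classification.} Primary: 90C39. Secondary: 60C05, 60E15, 68W27.
\end{abstract}

\section{Introduction}\label{se:intro}

The dynamic and stochastic knapsack problem is a basic model for allocating a scarce
resource to requests that must be answered on arrival. In the version with equal
rewards, a decision maker has capacity $0\le c<\infty$ and faces $n$ periods. Each
period brings an item with probability $p\in(0,1]$. The item is worth $r>0$, and its
weight has a known continuous distribution $F$ on $[0,\infty)$. We record an empty
period as an item of infinite weight, so the weights $W_1,\ldots,W_n$ satisfy
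$\P(W_i\le a)=pF(a)$ for $0\le a<\infty$.

After seeing $W_i$, the decision maker accepts or rejects item $i$ for good, and the
total weight she accepts may not exceed $c$. We write $\Pi$ for the set of such online
policies and $R_n^\pi$ for the reward of $\pi\in\Pi$. Her benchmark is a prophet who
knows all the weights in advance and earns
\[
R_n^*=r\max\Big\{|S| : S\subseteq\{1,\ldots,n\},\ \sum_{i\in S}W_i\le c\Big\}.
\]

Both rewards are governed by three functions. For $a,t\ge0$ we set
\begin{equation}\label{eq:defs}
H(a)=p\int_0^a w\,dF(w),\qquad
\epsilon(t)=\sup\{a\ge 0: H(a)\le t\},\qquad
\varphi(t)=pF(\epsilon(t)),
\end{equation}
with $F(\infty)=1$. Thus $\epsilon(t)$ is the acceptance threshold that spends $t$ units
of capacity per period on average, and $\varphi(t)$ is the resulting acceptance
probability, which we call the \emph{fluid rate}. The consumption function of
\citet{AX} is $\epsilon_{kp}(x)=\epsilon(x/k)$. With capacity $x$ and $k$ periods to go,
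their \emph{reoptimized policy} $\widehat\pi$ accepts the current item exactly when its
weight is at most
\begin{equation}\label{eq:threshold}
\widehat h_k(x)=\min\{x,\epsilon(x/k)\}.
\end{equation}
They analyze this policy for the following distributions.

\begin{definition}[Typical class]\label{def:typical}
The distribution $F$ is \emph{typical} if it has a density $f$ and there are
$0<\bar w<\infty$ and $\lambda,\gamma\in(0,1)$ such that $f$ is continuous on
$(0,\bar w)$ and
\begin{enumerate}
\item[(i)] $F(w)>0$ and $F(\lambda w)/F(w)\le\gamma$ for all $w\in(0,\bar w)$;
\item[(ii)] $w\mapsto w^3f(w)$ is non-decreasing on $(0,\bar w)$.
\end{enumerate}
\end{definition}

To a typical distribution we attach the constants
\[
A=\frac1{\lambda(1-\gamma)}>1\qquad\text{and}\qquad m=\int_0^{\bar w}w\,dF(w)>0 .
\]
Our goal is a short proof of Theorem 1 of \citet{AX}, which we state with an explicit
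constant.

\begin{theorem}[Logarithmic regret bound]\label{thm:main}
Let $0\le c<\infty$, $n\ge1$, $p\in(0,1]$, and $r>0$. For every continuous $F$,
\begin{equation}\label{eq:upper}
\sup_{\pi\in\Pi}\E[R_n^\pi]\le \E[R_n^*]\le npr\,F(\epsilon_{np}(c)).
\end{equation}
If the weights are independent and $F$ is typical, then with $M=1+r(2A+c/m)$,
\begin{equation}\label{eq:lower}
npr\,F(\epsilon_{np}(c))-M(1+\log n)\le\E[R_n^{\widehat\pi}]
\le\sup_{\pi\in\Pi}\E[R_n^\pi],
\end{equation}
and consequently
\begin{equation}\label{eq:regret}
\E[R_n^*]-\sup_{\pi\in\Pi}\E[R_n^\pi]\le\E[R_n^*]-\E[R_n^{\widehat\pi}]\le M(1+\log n).
\end{equation}
\end{theorem}

\citet{AX} work with a fixed capacity and list only $F$, $p$, and $r$ as the parameters
of $M$. Their constant also depends on $c$, because their proof discards the last
$\lceil c/(pm)\rceil$ periods. We show in Section~\ref{se:capacity} that this is
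unavoidable: \eqref{eq:lower} is false for a constant that is uniform over all $c$ and
$n$. We also show there that $M$ can be chosen free of $c$ and $p$ whenever
$c\le\theta npm$ for a fixed $\theta<1$.

The proof rests on the observation that $\varphi(t)/t$ is convex near zero. This gives
\[
\E[\varphi(Y)]\ge\varphi(\E[Y])\Big(1-\frac{\Var[Y]}{\E[Y]^2}\Big),
\]
which we apply to the capacity per remaining period after one decision. The policy
preserves the mean of this quantity, and its variance costs at most $A/(k-1)$ items.
This step fails when the threshold \eqref{eq:threshold} is truncated or when few periods
remain. In those states the whole remaining benchmark is bounded by a constant, so the
policy need not be analyzed there.

\subsection*{Organization of the paper}

Section~\ref{se:literature} discusses earlier work and says which ideas we borrow.
Section~\ref{se:prophet} proves the upper bound, and Section~\ref{se:policy} records the
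recursion for the value of $\widehat\pi$. Section~\ref{se:typical} extracts two facts
from Definition~\ref{def:typical}, and Section~\ref{se:regret} uses them to complete the
proof of Theorem~\ref{thm:main}. Section~\ref{se:capacity}, which that proof does not
need, treats the dependence on $c$. Section~\ref{se:conclusion} concludes.

\section{Literature review: reoptimization and moment bounds}\label{se:literature}

The first-order asymptotics of the problem go back to \citet{CFW}. For $p=1$, the upper
bound \eqref{eq:upper} is due to \citet{BR}. \citet{Steele} derived it from a pathwise
inequality, and Section~\ref{se:prophet} is essentially his argument. \citet{RT} obtained
lower bounds with polynomial error from a fixed threshold. For uniform weights,
\citet{AWX} proved a logarithmic bound for the reoptimized policy by bounding residuals
one period at a time.

The closest work is \citet{AX}. We take from it the theorem, the policy, and the
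induction on residuals. We also take three short calculations, all proved again below:
inequality \eqref{eq:ratio}, the convexity of $1/\epsilon$, and the bound on $\varphi$
when the threshold is truncated. The core of their proof compares the benchmark at
neighboring states. It uses one estimate for the change in time (their Lemma~4) and a
second-order estimate for the change in capacity (their Proposition~2). The latter comes
from a trapezoid bound (their Lemma~5) and the monotonicity of an auxiliary function of
two variables. These estimates are then integrated and combined with the truncation
error (their Lemma~6). Here, Lemma~\ref{lm:moment} and one variance computation replace
that whole chain.

\citet{JZ} extend the theorem to several resources and unequal rewards. Their proof
generalizes the second-order estimate and the truncation analysis of \citet{AX}.
\citet{AKX} quote the regret bound and use it to prove central limit theorems under
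stronger conditions on $F$. \citet{Zhang} treats random rewards and weights, with
weights bounded away from zero.

Two further ingredients are known. First, reoptimization makes the capacity per
remaining period a martingale, and a smooth fluid value then loses only a variance term
in each period; see \citet{JK}, \citet{WSLJ}, and the survey of \citet{BBP}. The usual
argument needs bounded curvature, whereas here $\varphi''(t)\to-\infty$ as $t\to0$, and
$c/n\to0$. Second, two-moment bounds for functions with a convex derivative belong to
the classical theory of moment problems (\citealp{KS}; see also
\citealp[Theorem~4]{Timpanaro}), and Jensen's inequality with a random weight is used,
for example, by \citet{Merhav}. We therefore claim no novelty for Lemma~\ref{lm:moment}
as an inequality. Our contribution is to see that it fits Definition~\ref{def:typical}
and removes the technical part of the regret proof.

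\section{The prophet upper bound}\label{se:prophet}

Since $F$ is continuous, $H$ is continuous and non-decreasing with $H(0)=0$. Hence
$\epsilon(t)>0$ for $t>0$, and $H(\epsilon(t))=t$ whenever $\epsilon(t)<\infty$.

\begin{proposition}[Prophet upper bound]\label{pr:prophet}
If $F$ is continuous, then $\E[R_n^*]\le rn\varphi(c/n)$.
\end{proposition}

\begin{proof}
Let $a=\epsilon(c/n)$. If $c=0$, then $R_n^*=0$ almost surely. If $a=\infty$, then
$n\varphi(c/n)=np$ is the expected number of arrivals, and the claim is clear.
Otherwise $0<a<\infty$, and every set $S$ of total weight at most $c$ satisfies
\[
|S|\le\frac ca+\sum_{i\in S}\Big(1-\frac{W_i}a\Big)
\le\frac ca+\sum_{i=1}^n\Big(1-\frac{W_i}a\Big)_+ .
\]
The right-hand side has mean $c/a+n\{pF(a)-H(a)/a\}=n\varphi(c/n)$.
\end{proof}

As $R_n^\pi\le R_n^*$ on every sample path and $\varphi(c/n)=pF(\epsilon_{np}(c))$, this
proves \eqref{eq:upper}.

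\section{The value function of the reoptimized policy}\label{se:policy}

From now on the weights are independent and $F$ is typical. The policy $\widehat\pi$ is
feasible because $\widehat h_k(x)\le x$. Let $v_k(x)\ge0$ be the expected number of items
it accepts from capacity $x$ in $k$ periods, so that $\E[R_n^{\widehat\pi}]=rv_n(c)$.
Let $D$ be the capacity it uses in the first of these periods. That is, $D$ equals the
weight of the item if this is at most $\widehat h_k(x)$, and $D=0$ otherwise. Then
$v_0=0$ and
\begin{equation}\label{eq:recursion}
v_k(x)=pF(\widehat h_k(x))+\E[v_{k-1}(x-D)].
\end{equation}

\section{On typical distributions}\label{se:typical}

Each condition of Definition~\ref{def:typical} yields one property of the fluid rate.
We set $T=H(\bar w)=pm$.

\begin{lemma}[Properties of the fluid rate]\label{lm:typical}
One has $\varphi(0)=0$, the function $\varphi(t)/t$ is convex on $(0,T)$, and
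\begin{equation}\label{eq:ratio}
\epsilon(t)\varphi(t)\le At\qquad\text{for all }0<t<T.
\end{equation}
\end{lemma}

\begin{proof}
If $f(w)=0$ for some $w\in(0,\bar w)$, then (ii) gives $F(w)=0$, contrary to (i). Thus
$H'(w)=pwf(w)>0$ on $(0,\bar w)$, and $\epsilon$ is, on $[0,T)$, the inverse of
$H:[0,\bar w)\to[0,T)$. In particular $\varphi(0+)=\varphi(0)=0$. For $0<t<T$ and
$a=\epsilon(t)$, condition (i) gives
\[
t=H(a)\ge p\lambda a\{F(a)-F(\lambda a)\}\ge\lambda(1-\gamma)\,a\,\varphi(t),
\]
which is \eqref{eq:ratio}. Next, $\epsilon'=1/(p\epsilon f(\epsilon))$ on $(0,T)$, so
\[
\varphi'=\frac1\epsilon\qquad\text{and}\qquad
\varphi''=-\frac1{p\,\epsilon^3f(\epsilon)} .
\]
By (ii), $\varphi''$ is non-decreasing, so $\varphi'$ is convex. Hence
$\varphi(t)/t=\int_0^1\varphi'(st)\,ds$ is an average of convex functions of $t$.
\end{proof}

\section{The logarithmic regret bound}\label{se:regret}

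\subsection{A second-moment inequality}

\begin{lemma}[Size-biased Jensen inequality]\label{lm:moment}
If $Y$ takes values in $[0,T)$ and has mean $t>0$, then
\[
\E[\varphi(Y)]\ge\varphi(t)\Big(1-\frac{\Var[Y]}{t^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $Z$ have the size-biased law $\P(Z\in dy)=(y/t)\,\P(Y\in dy)$. It takes values in
$(0,T)$ and has mean $u=t+\Var[Y]/t\ge t$. We use in turn $\varphi(0)=0$, Jensen's
inequality for the convex function $\varphi(y)/y$, and the monotonicity of $\varphi$:
\[
\E[\varphi(Y)]=t\,\E\Big[\frac{\varphi(Z)}Z\Big]\ge t\,\frac{\varphi(u)}u
\ge\frac tu\,\varphi(t).
\]
Finally, $t/u\ge2-u/t=1-\Var[Y]/t^2$.
\end{proof}

\subsection{Induction on the residuals}

We measure the shortfall of $\widehat\pi$ by the \emph{residual}
$\rho_k(x)=k\varphi(x/k)-v_k(x)$.

\begin{proposition}[Residual bound]\label{pr:residual}
For all $k\ge1$ and $0\le x\le c$,
\[
\rho_k(x)\le\frac cm+A+A\sum_{j=1}^{k-1}\frac1j .
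\]
\end{proposition}

\begin{proof}
We argue by induction on $k$. Since $\rho_k(0)\le k\varphi(0)=0$, we may assume $x>0$.
Put $t=x/k$ and $a=\epsilon(t)$.

\smallskip\noindent\textsc{Case 1:} $x\ge(k-1)T$.
This case includes $k=1$. Here $\rho_k(x)\le kp\le p+x/m\le A+c/m$.

\smallskip\noindent\textsc{Case 2:} $x<(k-1)T$ and $a>x$.
By \eqref{eq:ratio}, $\rho_k(x)\le k\varphi(t)\le Ax/a\le A$.

\smallskip\noindent\textsc{Case 3:} $x<(k-1)T$ and $a\le x$.
Now $\widehat h_k(x)=a$, so $\E[D]=H(a)=t$ and $\E[D^2]\le at$. The new capacity per
period, $Y=(x-D)/(k-1)$, takes values in $[0,T)$ and satisfies
\begin{equation}\label{eq:moments}
\E[Y]=\frac{kt-t}{k-1}=t\qquad\text{and}\qquad\Var[Y]\le\frac{at}{(k-1)^2}.
\end{equation}
The recursion \eqref{eq:recursion} reads $v_k(x)=\varphi(t)+\E[v_{k-1}(x-D)]$. Therefore,
by Lemma~\ref{lm:moment} and \eqref{eq:ratio},
\begin{equation}\label{eq:step}
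\rho_k(x)-\E[\rho_{k-1}(x-D)]=(k-1)\{\varphi(t)-\E[\varphi(Y)]\}
\le\frac{a\varphi(t)}{(k-1)t}\le\frac A{k-1},
\end{equation}
and the induction hypothesis completes the step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{se:prophet} gave \eqref{eq:upper}. Proposition~\ref{pr:residual} with $k=n$
and $x=c$ gives
\[
npr\,F(\epsilon_{np}(c))-\E[R_n^{\widehat\pi}]=r\rho_n(c)
\le r\Big\{\frac cm+A(2+\log n)\Big\}\le M(1+\log n).
\]
Since $\widehat\pi\in\Pi$, this is \eqref{eq:lower}. Together, \eqref{eq:upper} and
\eqref{eq:lower} imply \eqref{eq:regret}.
\end{proof}

\section{On the role of the capacity}\label{se:capacity}

No constant that depends only on $F$, $p$, and $r$ makes \eqref{eq:lower} true for all
$c$ and $n$. To see this, let $p=r=1$ and let $F$ be uniform on $(0,1)$, so that we may
take $\bar w=1$ and $m=1/2$. For $c=npm=n/2$ we have $nF(\epsilon_n(c))=n$. Every
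feasible selection leaves out a total weight of at least $(\sum_iW_i-n/2)_+$, and hence
at least that many items. By the central limit theorem,
\[
nF(\epsilon_n(c))-\E[R_n^{\widehat\pi}]
\ge\E\Big[\Big(\sum_{i=1}^nW_i-\frac n2\Big)_+\Big]\sim\sqrt{\frac n{24\pi}},
\]
which is not $O(\log n)$. If $c$ is at most a fixed fraction of $npm$, however, the
same induction gives a constant that is free of $c$.

\begin{proposition}[A constant that does not depend on the capacity]\label{pr:uniform}
Fix $0<\theta<1$, and set
\[
A'=A+\frac{\bar w}{(1-\theta)^2m}\qquad\text{and}\qquad B'=A+\frac2{1-\theta}.
\]
If $c\le\theta npm$, then \eqref{eq:lower} and \eqref{eq:regret} hold with
$M=1+r(A'+B')$.
\end{proposition}

\begin{proof}
Let $g(y)=p\,(y-\theta T)_+^2/\{(1-\theta)T\}^2$. Since $g(c/n)=0$, it suffices to prove
\[
\rho_k(x)\le kg(x/k)+B'+A'\sum_{j=1}^{k-1}\frac1j
\qquad\text{for all }k\ge1\text{ and }x\ge0 .
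\]
We repeat the induction of Proposition~\ref{pr:residual}. In Case~1 we have
$t\ge T(1-1/k)$, so the inequality $z_+^2\ge2z-1$ gives
$kg(t)\ge kp-2p/(1-\theta)$. Hence $\rho_k(x)\le kp\le kg(t)+B'$. Case~2 and the case
$x=0$ are unchanged. In Case~3, we note that $g'$ is Lipschitz with constant
$2p/\{(1-\theta)T\}^2$, so \eqref{eq:moments} and $at\le\bar wT$ give
\[
(k-1)\E[g(Y)]\le(k-1)\Big\{g(t)+\frac{p\Var[Y]}{(1-\theta)^2T^2}\Big\}
\le kg(t)+\frac{A'-A}{k-1}.
\]
This bound, \eqref{eq:step}, and the induction hypothesis complete the step.
\end{proof}

\section{Conclusions and future directions}\label{se:conclusion}

The logarithmic regret bound needs only two facts about the weights near zero: the
ratio $\epsilon(t)\varphi(t)/t$ is bounded, and $\varphi(t)/t$ is convex. The first
controls both the variance of a step and the states with a truncated threshold. The
second converts that variance into a loss of at most $A/(k-1)$ items.

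Our argument gives an upper bound on the regret and does not identify the best
coefficient of $\log n$. In particular, it does not settle the conjecture of \citet{AX}
that the reoptimized policy is within $O(1)$ of the optimal online policy.

\end{document}
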